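\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}

\title{Coated inclusions neutral to all uniform fields are confocal ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
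\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We prove that a coated inclusion which leaves every uniform applied field undisturbed is a pair of confocal ellipsoids, provided the core and its complement are connected. This settles a conjecture of Kang, Lee, and Sakaguchi. The result holds in every dimension $d\ge2$ and requires no regularity of the interfaces. The surrounding medium may be anisotropic, and the ratio of the core and shell conductivities may be any complex number other than $1$ or a negative real number. The proof splits null Lagrangians between the core and the shell to show that the field in the core has zero variance, and then solves the resulting overdetermined problem. We also show that a connected inclusion attains the trace bound on its volume only when it and the body containing it are confocal ellipsoids.
\end{abstract}

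\section{Introduction}

A coated inclusion is called neutral if it can be inserted into a homogeneous medium without disturbing a uniform field in that medium. The notion goes back to the reinforced holes of Mansfield \cite{Mansfield}. Hashin and Shtrikman \cite{HS} used neutral coated spheres to build composites that attain their bounds, and coated confocal ellipsoids serve the same purpose for anisotropic composites \cite{Milton81,Tartar}; see also Chapter 7 of \cite{MiltonBook}. In quasistatics, where the moduli are complex, these structures are the invisible bodies of Kerker \cite{Kerker} and the basis of plasmonic cloaking \cite{AluEngheta}.

The question we address is whether there are any other shapes. Let a compact core $K$ lie inside a bounded open set $\Omega\subset\R^d$, and consider the conductivity
\begin{equation*}
  \sigma(\x)=\begin{cases}\sigma_c&\text{in the core }K,\\ \sigma_s&\text{in the shell }\Omega\setminus K,\\ \sigma_m&\text{in the surrounding medium }\R^d\setminus\Omega,\end{cases}
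\end{equation*}
where the three values are constant. The inclusion is neutral to all uniform fields if for every vector $\av$ there is a potential $V$ with
\begin{equation}\label{neutral_intro}
  \nabla\cdot(\sigma\nabla V)=0\ \text{ in }\R^d\qquad\text{and}\qquad V=\av\cdot\x\ \text{ in }\R^d\setminus\Omega .
\end{equation}

In two dimensions the problem can be treated by complex analysis. Milton and Serkov \cite{MiltonSerkov} studied insulating and perfectly conducting cores. They found many shapes that are neutral to a single field, and showed that only confocal ellipses are neutral to all fields. Kang and Lee \cite{KangLee} extended the latter result to cores of finite positive conductivity.

In three dimensions the problem was posed by Kang, Lee, and Sakaguchi \cite{KLS}, who conjectured that the core and the body must be concentric balls when $\sigma_m$ is isotropic and confocal ellipsoids in general. For real scalar conductivities with $\sigma_c>\sigma_s$, and under assumptions on the smoothness and topology of the interfaces, they showed that neutrality leads to the overdetermined problem
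\begin{equation}\label{ODP}
  \Delta v=1\ \text{ in }\Omega\setminus K,\qquad \nabla v=0\ \text{ on }\partial\Omega,\qquad \nabla v=-C\x+\mathbf{b}\ \text{ on }\partial K,
\end{equation}
where $C$ is a constant symmetric matrix and $\mathbf{b}$ is a constant vector. They then proved that \eqref{ODP} forces concentric balls when $C$ is a multiple of the identity. Two things were left open. One is the reduction to \eqref{ODP} when $\sigma_c<\sigma_s$, which is needed even for an isotropic medium. The other is the conjecture that \eqref{ODP} with a general $C$ characterizes confocal ellipsoids; it is discussed at length by Ji, Kang, Li, and Sakaguchi \cite{JKLS}. To our knowledge neither has been resolved.

There are related rigidity theorems in which only one surface is unknown. Dive \cite{Dive} and DiBenedetto and Friedman \cite{DF} characterized ellipsoids by their quadratic interior Newtonian potential. Kang and Milton \cite{KM08} and Liu \cite{Liu} proved the weak Eshelby conjecture, and the conjecture of P\'olya and Szeg\H{o} was settled in \cite{KM08}. Recently Eom et al.\ \cite{Eom} showed that an inclusion with an imperfect interface of high-conductivity type is an ellipsoid if it is neutral to all uniform fields.

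Our approach is based on the splitting method, which was introduced by Milton and Nguyen \cite{MiltonNguyen} and used by Thaler and Milton \cite{TM} to bound the volume of an inclusion from a complex conductivity measurement. In \cite{TM}, null Lagrangians are split between the phases to obtain the mean of the field in each phase. The nonnegativity of the variance about that mean then bounds the volume, with equality exactly when the field in that phase is uniform. We show that neutrality supplies one more piece of information, namely that the trace of a certain matrix of fields is constant in the shell. After splitting, this determines the volume of the core exactly and forces the variance in the core to vanish. The constancy of the trace was observed in \cite{KLS} in the setting considered there. We measure the variance with the quadratic form of the Hashin--Shtrikman variational principle \cite{HS}, and this is what allows us to treat $\sigma_c<\sigma_s$, complex conductivities, and $\sigma_c>\sigma_s$ together. The outcome is Theorem \ref{volume_theorem}.

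In Theorem \ref{ODP_theorem} we prove that \eqref{ODP} characterizes confocal ellipsoids. Comparing with an ellipsoid through an obstacle problem is a familiar device for a single surface \cite{DF,Liu}. Here there are two unknown surfaces, and \eqref{ODP} does not come with the inequalities that an obstacle problem requires. We obtain them from the maximum principle, using an auxiliary function of the kind introduced by Weinberger \cite{Weinberger}. Theorem \ref{main_theorem} combines the two steps into a classification of neutral coated inclusions.

Finally, the same tools decide when a known volume bound is attained. Universal bounds on the response of a two-phase body \cite{NH,Milton12} yield an upper bound on the volume of an inclusion from $d$ measurements with uniform boundary data; see also \cite{KM13}. In Theorem \ref{attain_theorem} we show that a connected inclusion attains this bound only in the confocal configuration. This is a version of the P\'olya--Szeg\H{o} conjecture for bodies of finite size.

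Section \ref{sec_prelim} fixes the notation and hypotheses, and Section \ref{sec_split} contains the splitting argument. The ellipsoidal solutions are reviewed in Section \ref{sec_ellipsoids}. We solve the overdetermined problem in Section \ref{sec_ODP} and classify neutral inclusions in Section \ref{sec_class}. Section \ref{sec_attain} treats the volume bound, and Section \ref{sec_example} works out an example.

\section{Preliminaries}\label{sec_prelim}

Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded open set that equals the interior of its closure. The core $K\subset\Omega$ is the closure of a nonempty open set $D$, and $S:=\Omega\setminus K$ is the shell. We assume nothing else about the boundaries, and connectedness hypotheses will be stated where they are used. We write $\chi_K$ and $\chi_\Omega$ for the indicator functions and set
\[
  f:=\frac{|K|}{|\Omega|},\qquad c:=\frac1f>1 .
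\]

We normalize the shell conductivity to $\sigma_s=I$. A shell whose conductivity is a nonzero complex multiple of a real positive-definite matrix is reduced to this case by a division and a linear change of variables; confocality then refers to the new variables. The tensors $\sigma_c$ and $\sigma_m$ are complex $d\times d$ matrices. No assumption is made on $\sigma_m$. We put
\[
  B:=\sigma_m-I,\qquad \Lambda:=(\sigma_c-I)^{-1}.
\]
It is convenient to describe the core by $\Lambda$, since a perfect conductor then corresponds to $\Lambda=0$ and an insulator to $\Lambda=-I$.

\begin{definition}\label{def_admissible}
The matrix $\Lambda$ is \emph{admissible} if $\Lambda=0$, or $\Lambda=-I$, or
\begin{equation}\label{range}
  \overline{\vv}\cdot\Lambda\vv\notin[-1,0]\qquad\text{for every unit vector }\vv\in\C^d .
\end{equation}
\end{definition}

For an isotropic core $\sigma_c=kI$ with $k\ne1$, condition \eqref{range} says that $k\notin(-\infty,0]$. It also holds if $\sigma_c$ is real and symmetric with $\sigma_c>I$ or $0<\sigma_c<I$, and if $\sigma_c$ is complex symmetric with definite imaginary part. The set of values of the left-hand side of \eqref{range} is compact, and it is convex by the Toeplitz--Hausdorff theorem. It therefore contains $\tr\Lambda/d$, and so $1+\tr\Lambda\ne0$ for every admissible $\Lambda$.

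\begin{definition}\label{def_neutral}
The pair $(K,\Omega)$ is \emph{neutral} if for every $\av\in\C^d$ there are a potential $V\in H^1_{\mathrm{loc}}(\R^d)$, with field $\E=\nabla V$, and a polarization $\p\in L^2(\R^d;\C^d)$ such that
\[
  V=\av\cdot\x\ \text{ outside }\Omega,\qquad \p=0\ \text{ outside }K,\qquad \Lambda\p=\E\ \text{ in }K,
\]
and such that the current $\J$, equal to $\E+\p$ in $\Omega$ and to $\sigma_m\av$ outside $\Omega$, is divergence-free in $\R^d$.
\end{definition}

When $\sigma_c$ is finite we have $\p=\chi_K(\sigma_c-I)\E$, and this is exactly \eqref{neutral_intro}. The usual boundary value problems for an insulating or perfectly conducting Lipschitz core are included. For an insulator one extends $V$ to an $H^1$ function in $D$. For a perfect conductor one takes $\p$ to be the gradient of the solution of the Neumann problem in $D$ whose data are the flux arriving from the shell.

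For vector or matrix fields we write $\langle F,G\rangle=\int_{\R^d}\overline F\cdot G$, summing over all entries, and $\|F\|^2=\langle F,F\rangle$. Let $\Gamma$ be the orthogonal projection of $L^2(\R^d;\C^d)$ onto gradient fields, whose Fourier multiplier is $\xi\otimes\xi/|\xi|^2$. It acts on matrix fields column by column, and it annihilates divergence-free fields. Since $\Delta\Gamma\F=\nabla(\nabla\cdot\F)$, the field $\Gamma\F$ is harmonic outside the support of $\F$.

Throughout the paper $w$ denotes the Newtonian potential defined by
\begin{equation}\label{w}
  \Delta w=\chi_\Omega-c\chi_K,\qquad w\to0\ \text{ at infinity}.
\end{equation}
The right-hand side is real, bounded, and has integral zero. Hence $w$ is real, $w\in C^1(\R^d)\cap H^2_{\mathrm{loc}}(\R^d)$, and $\nabla w\to0$ at infinity. Taking Fourier transforms gives
\begin{equation}\label{Gammaw}
  \nabla^2w=\Gamma(\Delta w\,I),\qquad \|\nabla^2w\|^2=\|\Delta w\|^2=(c-1)|\Omega| .
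\end{equation}
We will use repeatedly that the gradient of an $H^1_{\mathrm{loc}}$ function vanishes almost everywhere on its zero set.

\begin{lemma}\label{null_lemma}
Let $\Lambda$ be admissible and let $F$ be a square-integrable vector or matrix field. If $\langle F,\Lambda F\rangle+\|\Gamma F\|^2=0$, then $\Lambda F+\Gamma F=0$ in $\R^d$.
\end{lemma}

\begin{proof}
If $\Lambda=0$ the hypothesis says that $\Gamma F=0$, and if $\Lambda=-I$ it says that $\Gamma F=F$. Suppose that \eqref{range} holds and $F\ne0$. Then $\langle F,\Lambda F\rangle/\|F\|^2$ is a weighted average of values of the left-hand side of \eqref{range}, so by convexity it lies outside $[-1,0]$. But it equals $-\|\Gamma F\|^2/\|F\|^2\in[-1,0]$. Therefore $F=0$.
\end{proof}

\section{The Splitting Method}\label{sec_split}

In this section $\Lambda$ is admissible and $(K,\Omega)$ is neutral.

\subsection{Null Lagrangians}

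Fix $\av\in\C^d$. The fields $\E-\av$ and $\J-\sigma_m\av$ vanish outside $\Omega$. The first is the gradient of a compactly supported function and the second is divergence-free, so
\begin{equation}\label{nullLag}
  \int_\Omega(\E-\av)=0,\qquad \int_\Omega(\J-\sigma_m\av)=0,\qquad \langle\E-\av,\J-\sigma_m\av\rangle=0 .
\end{equation}
Splitting the current into the contributions of the phases gives
\begin{equation}\label{splitJ}
  \J-\sigma_m\av=(\E-\av)+\p-\chi_\Omega B\av .
\end{equation}
By the first two identities in \eqref{nullLag}, the mean of the polarization in the core is known:
\begin{equation}\label{meanp}
  \int_K\p=|\Omega|\,B\av .
\end{equation}
We use the orthogonality behind the third identity in the form $\Gamma(\E-\av)=\E-\av$ and $\Gamma(\J-\sigma_m\av)=0$. Applying $\Gamma$ to \eqref{splitJ} then yields
\begin{equation}\label{LS}
  \E-\av=-\Gamma(\p-\chi_\Omega B\av).
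\end{equation}

\begin{lemma}\label{B_lemma}
The matrix $B$ is invertible.
\end{lemma}

\begin{proof}
Suppose $B\av=0$. Then \eqref{LS} gives $\Lambda\p+\Gamma\p=\av$ in $K$, and \eqref{meanp} gives $\int_K\p=0$. Pairing with $\p$, we find $\langle\p,\Lambda\p\rangle+\|\Gamma\p\|^2=0$. Lemma \ref{null_lemma} implies $\Lambda\p+\Gamma\p=0$, and so $\av=0$.
\end{proof}

\subsection{Main Idea}

Set $A:=B^{-1}$ and apply the $d$ fields $\av_1,\dots,\av_d$ given by the columns of $A$. Let $V_i$ be the corresponding potentials, and let $E$ and $P$ be the matrices whose columns are the corresponding fields and polarizations. By \eqref{meanp} the mean of $P$ over the core is $cI$. The fluctuation about this mean,
\begin{equation}\label{G}
  G:=P-c\chi_KI ,
\end{equation}
vanishes outside $K$ and has integral zero. By \eqref{LS} and \eqref{Gammaw},
\begin{equation}\label{EA}
  E-A=\nabla^2w-\Gamma G\qquad\text{in }\R^d .
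\end{equation}
Since $\Lambda P=E$ in the core, this implies
\begin{equation}\label{core_eq}
  \Lambda G+\Gamma G=A-c\Lambda+\nabla^2w\qquad\text{in }K .
\end{equation}

We now assume that $\R^d\setminus K$ is connected, and we consider the function $\theta:=\tr\Gamma G$. The trace of \eqref{EA} is
\begin{equation}\label{trace}
  \tr(E-A)=\Delta w-\theta .
\end{equation}
Outside $\Omega$ both $E-A$ and $\Delta w$ vanish, so $\theta$ vanishes there too. But $\theta$ is harmonic in the connected open set $\R^d\setminus K$, and hence $\theta=0$ throughout that set. In particular $\tr E$ is constant in the shell. Next we integrate \eqref{trace} over $\Omega$ and split the integral of $\theta$ between the core and the shell. The left-hand side integrates to zero by \eqref{nullLag}, and so does $\Delta w$. Thus
\begin{equation}\label{theta}
  \theta=0\ \text{ outside }K\qquad\text{and}\qquad\int_K\theta=0 .
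\end{equation}

We pair \eqref{core_eq} with $G$. The constant matrix $A-c\Lambda$ does not contribute because $\int G=0$. Using \eqref{Gammaw}, the self-adjointness of $\Gamma$, and \eqref{theta}, we obtain
\begin{equation}\label{variance}
  \langle G,\Lambda G\rangle+\|\Gamma G\|^2=\langle G,\Gamma(\Delta w\,I)\rangle=\int_{\R^d}\overline\theta\,\Delta w=(1-c)\int_K\overline\theta=0 .
\end{equation}
By Lemma \ref{null_lemma}, $\Lambda G+\Gamma G=0$ in $\R^d$. When \eqref{range} holds, the proof of that lemma gives $G=0$. In other words, the variance of the field in the core is zero.

Two conclusions follow. Inside $K$, equation \eqref{core_eq} becomes $\nabla^2w=-C$ with $C:=A-c\Lambda$, and $C$ is real and symmetric because $\nabla^2 w$ is. Outside $K$ we have $\Gamma G=-\Lambda G=0$, so by \eqref{EA} the function $V_i-\av_i\cdot\x-\partial_iw$ has zero gradient in the connected set $\R^d\setminus K$. It tends to zero at infinity, so it vanishes in that set. Therefore $\nabla w=0$ outside $\overline\Omega$, and by continuity $\nabla w=0$ on $\R^d\setminus\Omega$, which is the closure of $\R^d\setminus\overline\Omega$. We have arrived at
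\begin{equation}\label{potential_problem}
  \nabla w=0\ \text{ on }\R^d\setminus\Omega\qquad\text{and}\qquad\nabla^2w=-C\ \text{ in }D .
\end{equation}
Comparing with \eqref{w} gives $\tr C=c-1$, that is, $c(1+\tr\Lambda)=1+\tr A$. The next theorem records these findings.

\begin{theorem}[Exact Volume]\label{volume_theorem}
Suppose that $\Lambda$ is admissible, that $\R^d\setminus K$ is connected, and that $(K,\Omega)$ is neutral. Then $B$ is invertible, the matrix $C=B^{-1}-c\Lambda$ is real and symmetric, and $w$ satisfies \eqref{potential_problem}. Moreover,
\begin{equation}\label{exact_volume}
  f=\frac{1+\tr\Lambda}{1+\tr B^{-1}} .
\end{equation}
\end{theorem}

\begin{remark}
The core may have any number of components here. For real isotropic phases, \eqref{exact_volume} is equality in one of the two trace bounds on the effective conductivity of a two-phase composite \cite{Tartar,MiltonBook}. An assemblage of such neutral inclusions is therefore automatically an extremal composite.
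\end{remark}

\section{Confocal Ellipsoids}\label{sec_ellipsoids}

The facts in this section are classical; see \cite{Tartar} and Section 7.8 of \cite{MiltonBook}. We derive them in the form that we need. For $b=(b_1,\dots,b_d)\in(0,1)^d$ and $0\le t\le1$ let
\[
  m_i(t):=\frac{b_i}{1-b_it},\qquad g(t):=\prod_{i=1}^d(1-b_it)^{-1/2},\qquad Q(\x,t):=\sum_{i=1}^dm_i(t)x_i^2 .
\]
Then $m_i'=m_i^2$ and $g'=\frac12g\sum_im_i$. The ellipsoids $\cE_t:=\{\x:Q(\x,t)\le1\}$ have squared semi-axes $1/b_i-t$, so they are confocal, and $|\cE_0|/|\cE_t|=g(t)$. Let $K_*:=\cE_1$ and let $\Omega_*$ be the interior of $\cE_0$. Every nested pair of distinct confocal ellipsoids has this form after a rigid motion and a dilation.

Define
\begin{equation}\label{W}
  W(\x):=\frac14\int_0^1\max\{1-Q(\x,t),0\}\,g(t)\,dt .
\end{equation}
Let $T(\x)$ equal $1$ on $K_*$, equal $0$ outside $\Omega_*$, and be the root of $Q(\x,T)=1$ in between. This is a Lipschitz function, and
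\begin{equation}\label{gradW}
  \partial_iW=-\frac{x_i}{2}\int_0^{T(\x)}m_ig\,dt .
\end{equation}
In the shell $\partial_iT=-2m_ix_i/\sum_jm_j^2x_j^2$, where the $m_i$ are evaluated at $T$. Hence $\Delta W=-(g(T)-1)+g(T)=1$ there, while $\Delta W=1-g(1)$ in $K_*$. Since $\nabla W$ is Lipschitz, $W$ is the potential \eqref{w} of the pair $(K_*,\Omega_*)$, with $c=g(1)$. It satisfies \eqref{potential_problem} with the diagonal matrix $C$ whose entries are
\begin{equation}\label{Cb}
  C_i(b):=\frac12\int_0^1m_ig\,dt>0 .
\end{equation}
We call this $C$ the \emph{shape matrix} of the pair. It rotates with the pair. It is unchanged by translations and also by dilations, since the potential of $(sK_*,s\Omega_*)$ is $s^2W(\x/s)$.

\begin{lemma}\label{ellipsoid_lemma}
Let $C$ be real, symmetric, and positive-definite, and let $h>0$. Set $q(\x):=h-\frac12\x\cdot C\x$. There are confocal ellipsoids $K_*\subset\Omega_*$, centered at the origin and with shape matrix $C$, whose potential $W$ has the following properties.
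\begin{enumerate}
\item[(1)] $W=q$ on $K_*$ and $W=0$ outside $\Omega_*$.
\item[(2)] $W\ge\max\{q,0\}$ and $\Delta W\le1$ in $\R^d$.
\item[(3)] $\nabla W\ne0$ in $\Omega_*\setminus\{0\}$.
\end{enumerate}
For fixed $C$, the pairs obtained for different $h$ can be taken to be dilates of one another.
\end{lemma}

\begin{proof}
After a rotation, $C=\diag(C_1,\dots,C_d)$. Consider
\[
  \Psi(b):=\int_0^1\frac{g(t)-1}{t}\,dt-\sum_{i=1}^dC_i\log b_i ,\qquad\text{for which}\qquad b_i\frac{\partial\Psi}{\partial b_i}=C_i(b)-C_i .
\]
The integral is nonnegative, so $\Psi\to\infty$ when any $b_i\to0$. Thus $\Psi$ has a minimum on $(0,1-\delta]^d$ for each $\delta\in(0,1)$. Since $g\ge1$, we have $C_i(b)\ge-\frac12\log(1-b_i)$. For small $\delta$ it follows that $\partial\Psi/\partial b_i>0$ on the face $b_i=1-\delta$. The minimum is then interior, and there $C_i(b)=C_i$ for all $i$. With $h=W(0)$, the three properties can be read off from \eqref{W} and \eqref{gradW}. A dilation gives any other value of $h$.
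\end{proof}

\section{The Overdetermined Problem}\label{sec_ODP}

Throughout this section $D$ is connected. In Sections \ref{sec_elementary} and \ref{sec_comparison} we assume that $w$ satisfies \eqref{potential_problem} for some real symmetric $C$. Then $w$ vanishes outside a large ball, it is smooth in $S$ with $\Delta w=1$, and $\Delta w\le1$ everywhere. The boundary of $S$ is contained in $K\cup(\R^d\setminus\Omega)$. Since $D$ is connected, $w$ agrees with a single quadratic polynomial on $D$, and by continuity $w$ and $\nabla w$ agree with that polynomial and its gradient on $K$.

\subsection{Elementary Bounds on the Potential}\label{sec_elementary}

\begin{lemma}\label{C_lemma}
The matrix $C$ is positive-definite.
\end{lemma}

\begin{proof}
Let $\vv\in\R^d$ be nonzero. We integrate by parts and then split the integral using \eqref{w}:
\[
  \|\nabla\partial_{\vv}w\|^2=\int_{\R^d}\Delta w\;\partial_{\vv}^2w=\int_\Omega\partial_{\vv}^2w-c\int_K\partial_{\vv}^2w=|\Omega|\,\vv\cdot C\vv .
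\]
The integral over $\Omega$ is zero because $\partial_{\vv}w$ vanishes outside $\Omega$. If the left-hand side were zero, the compactly supported function $w$ would vanish identically, contradicting \eqref{w}.
\end{proof}

By Lemma \ref{C_lemma} we may translate the origin so that, for some constant $h$,
\begin{equation}\label{onK}
  w=q:=h-\tfrac12\x\cdot C\x\qquad\text{and}\qquad\nabla w=-C\x\qquad\text{on }K .
\end{equation}

\begin{lemma}\label{sign_lemma}
We have $0\in K$, $h>0$, and $0\le w\le h$ in $\R^d$.
\end{lemma}

\begin{proof}
The function $\x\cdot\nabla w$ is continuous, and its Laplacian in $S$ equals $2$. It is zero outside $\Omega$ and equals $-\x\cdot C\x\le0$ on $K$. By the maximum principle it is nonpositive everywhere. So $w$ is nonincreasing along rays from the origin, and $w\ge0$.

Since $w\not\equiv0$, its maximum is positive and is attained on a compact set. The function $w$ is subharmonic outside $K$. If this compact set did not meet $K$, it would be open by the strong maximum principle, which is impossible. So the maximum is attained at a point of $K$, where $0=\nabla w=-C\x$. That point is the origin, and the maximum is $q(0)=h$.
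\end{proof}

\begin{lemma}\label{obstacle_lemma}
We have $w\ge q$ in $\R^d$.
\end{lemma}

\begin{proof}
Consider the continuous function
\[
  \Phi:=\nabla w\cdot C^{-1}\nabla w+2w .
\]
In $S$ we have $\Delta\Phi=2\tr(\nabla^2w\,C^{-1}\nabla^2w)+2>0$. On $K$, \eqref{onK} gives $\Phi=2h$. Outside $\Omega$ we have $\Phi=2w\le2h$ by Lemma \ref{sign_lemma}. The maximum principle therefore gives $\Phi\le2h$ everywhere.

Fix $\x$ and let $\phi(t):=h-w(t\x)\ge0$, so that $\phi(0)=0$. By the Cauchy--Schwarz inequality,
\[
  \phi'(t)=-\x\cdot\nabla w(t\x)\le(\x\cdot C\x)^{1/2}\,(2\phi(t))^{1/2}.
\]
Thus, for $\epsilon>0$, the derivative of $(2\phi+\epsilon)^{1/2}$ is at most $(\x\cdot C\x)^{1/2}$. Integrating over $[0,1]$ and letting $\epsilon\to0$ gives $2\phi(1)\le\x\cdot C\x$, which is the claim.
\end{proof}

\subsection{Comparison with Ellipsoids}\label{sec_comparison}

Let $K_*$, $\Omega_*$, and $W$ be given by Lemma \ref{ellipsoid_lemma} for the matrix $C$ and the constant $h$ in \eqref{onK}. By Lemmas \ref{sign_lemma} and \ref{obstacle_lemma}, $W-w\le0$ on $K_*$ and outside $\Omega_*$. In $\Omega_*\setminus K_*$ we have $\Delta(W-w)=1-\Delta w\ge0$. Hence
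\begin{equation}\label{lower}
  w\ge W\qquad\text{in }\R^d .
\end{equation}
The opposite inequality needs more care. The set $\R^d\setminus\Omega$ may have bounded components, and we do not yet know that $w$ vanishes on them.

\begin{lemma}\label{upper_lemma}
We have $w\le W$ in $\R^d$.
\end{lemma}

\begin{proof}
For $s\ge1$ let
\[
  W_s(\x):=s^2W(\x/s),\qquad \mu(s):=\max_{\R^d}\,(w-W_s)\ge0 .
\]
The function $\mu$ is continuous. By Lemma \ref{ellipsoid_lemma},
\begin{equation}\label{Ws}
  W_s\ge\max\{s^2h-\tfrac12\x\cdot C\x,\,0\}\qquad\text{and}\qquad\Delta W_s\le1 .
\end{equation}
Since $w\le h$ and $w$ has compact support, $\mu(s)=0$ for large $s$. We will show that
\begin{equation}\label{Dini}
  \liminf_{r\downarrow s}\frac{\mu(r)-\mu(s)}{r-s}\ge0\qquad\text{for every }s\ge1 .
\end{equation}
A continuous function with this property is nondecreasing, so it will follow that $\mu(1)=0$, as required.

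If $\mu(s)=0$, then \eqref{Dini} is clear. Suppose $\mu(s)>0$, and let $Z$ be the compact set on which the maximum is attained. By \eqref{onK} and \eqref{Ws} we have $w\le W_s$ on $K$, so $Z$ does not meet $K$. In $S$ the function $w-W_s$ is subharmonic. If $Z$ were contained in $S$, it would be open by the strong maximum principle, which is impossible. So $Z$ contains a point $\x_0\notin\Omega$.

At this point $\nabla W_s(\x_0)=\nabla w(\x_0)=0$. Also $\x_0\ne0$, because $0\in K$. Property (3) of Lemma \ref{ellipsoid_lemma} shows that $\x_0\notin s\Omega_*$, and hence $W_s(\x_0)=0$. The function $r\mapsto W_r(\x_0)$ is nonnegative and $C^1$ on $(0,\infty)$, and it vanishes at $r=s$. Its derivative there is therefore zero, and
\[
  \mu(r)\ge w(\x_0)-W_r(\x_0)=\mu(s)-W_r(\x_0)=\mu(s)-o(r-s).
\]
This proves \eqref{Dini}.
\end{proof}

By \eqref{lower} and Lemma \ref{upper_lemma}, $w=W$. Up to null sets, the core is the set where the Laplacian of this function is negative, and the body is the set where it is nonzero. So $K$ and $K_*$ differ by a null set, as do $\Omega$ and $\Omega_*$. Both cores are closures of open sets and both bodies are the interiors of their closures. Hence $K=K_*$ and $\Omega=\Omega_*$.

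\subsection{The Boundary Value Formulation}

It remains to connect \eqref{ODP} with \eqref{potential_problem}. Suppose that a real function $v\in C^2(S)$ solves \eqref{ODP} for a real symmetric $C$, with $\nabla v$ continuous up to $\partial S$. Extend $\nabla v$ to a continuous field $\F$ on $\R^d$ by setting $\F=0$ outside $\Omega$ and $\F=-C\x+\mathbf b$ on $K$.

We claim that $\F\in H^1(\R^d)$. Choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and let $z$ be a component of $\F-\eta(-C\x+\mathbf b)$. Then $z$ is continuous and vanishes outside $S$, and in $S$ it is smooth with bounded Laplacian. The truncation $z_\epsilon:=\operatorname{sgn}(z)\max\{|z|-\epsilon,0\}$ has compact support in $S$, and $\int|\nabla z_\epsilon|^2=-\int_Sz_\epsilon\Delta z$ is bounded as $\epsilon\to0$. This proves the claim.

It follows that $\nabla\F$ equals $0$ almost everywhere outside $\Omega$, equals $-C$ almost everywhere in $K$, and equals $\nabla^2v$ in $S$. It is symmetric, so $\F$ is a gradient in $\R^d$. Moreover $\nabla\cdot\F=\chi_\Omega-(1+\tr C)\chi_K$. This function has integral zero, so $1+\tr C=c$. Therefore $\F-\nabla w$ is harmonic in $\R^d$ and tends to zero at infinity. So $\F=\nabla w$, and \eqref{potential_problem} holds. Together with Sections \ref{sec_elementary} and \ref{sec_comparison}, this establishes the conjecture for the overdetermined problem.

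\begin{theorem}[Rigidity]\label{ODP_theorem}
Let $D$ be connected and let $C$ be real and symmetric. Suppose that $w$ satisfies \eqref{potential_problem}, or that \eqref{ODP} has a real solution whose gradient is continuous up to the boundary of the shell. Then $C$ is positive-definite, and $K$ and $\Omega$ are confocal ellipsoids with shape matrix $C$. The pair is determined by $C$ up to translation and dilation.
\end{theorem}

\section{Classification of Neutral Inclusions}\label{sec_class}

\subsection{The Classification}

Suppose that $D$ and $\R^d\setminus K$ are connected and that $(K,\Omega)$ is neutral. By Theorems \ref{volume_theorem} and \ref{ODP_theorem}, $K$ and $\Omega$ are confocal ellipsoids with shape matrix $C=B^{-1}-c\Lambda$. By \eqref{exact_volume}, $c$ depends only on $\Lambda$ and $B$, and hence so does $C$.

For the converse, take confocal ellipsoids with shape matrix $C$, and let $A:=c\Lambda+C$. Since $C>0$ and $\tr C=c-1$, a unit null vector $\vv$ of $A$ would satisfy $\overline\vv\cdot\Lambda\vv\in(-1,0)$. This is impossible for admissible $\Lambda$, so $A$ is invertible. Let $\sigma_m=I+A^{-1}$. For $\av=A\vv$ put
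\[
  V=\av\cdot\x+\vv\cdot\nabla w,\qquad \p=c\chi_K\vv .
\]
Then $V=\av\cdot\x$ outside $\Omega$, and $\E=(A-C)\vv=\Lambda\p$ in $K$. By \eqref{splitJ}, $\J-\sigma_m\av=(\nabla^2w-\Delta w\,I)\vv$, which is divergence-free. So the pair is neutral.

Finally, suppose that $c$ and $C$ are defined from $\Lambda$ and $B$ by \eqref{existence} below. Then $\tr C=c-1$ automatically. If $C$ is real, symmetric, and positive-definite, Lemma \ref{ellipsoid_lemma} provides confocal ellipsoids with shape matrix $C$, and their volume ratio is $1+\tr C=c$. This completes the proof of our main result.

\begin{theorem}[Neutral Coated Inclusions]\label{main_theorem}
Let $d\ge2$, let $\Lambda$ be admissible, and let $\sigma_m$ be any complex matrix. Suppose that $D$ and $\R^d\setminus K$ are connected. Then $(K,\Omega)$ is neutral if and only if $K$ and $\Omega$ are confocal ellipsoids and
\begin{equation}\label{sigmam}
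  \sigma_m=I+(c\Lambda+C)^{-1},
\end{equation}
where $C$ is their shape matrix and $c=|\Omega|/|K|$. For given $\Lambda$ and $\sigma_m$, such an inclusion exists if and only if $B=\sigma_m-I$ is invertible and the matrix
\begin{equation}\label{existence}
  C=B^{-1}-c\Lambda,\qquad\text{where }\ c=\frac{1+\tr B^{-1}}{1+\tr\Lambda},
\end{equation}
is real, symmetric, and positive-definite. It is then unique up to translation and dilation.
\end{theorem}

If the core and the surrounding medium are isotropic, $C$ is a multiple of the identity. Every positive multiple of the identity is the shape matrix of a pair of concentric balls, so by uniqueness the inclusion is such a pair. This holds whichever of the core and the shell is the better conductor.

\subsection{Degenerate Cases}

Neither connectedness hypothesis in Theorem \ref{main_theorem} can be dropped. Two disjoint translates of a neutral inclusion form a neutral inclusion with a disconnected core. A core in the form of a spherical shell inside a concentric ball, with real $\sigma_c=kI>0$, is neutral for a suitable scalar $\sigma_m$, as one sees by separating variables.

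Negative ratios cannot be admitted in general either. Let $d=2$ and $\sigma_c=\sigma_m=-I$. Let $\Omega$ be the unit disk, and let $K\subset\Omega$ be any closed disk with the origin in its interior. Take $V=\av\cdot\x$ outside $\Omega$ and $V=\av\cdot\x/|\x|^2$ in the shell. In $K$, let $V$ be the composition of $\av\cdot\x/|\x|^2$ with inversion in $\partial K$. This is harmonic in $K$, because $\av\cdot\x/|\x|^2$ is bounded and harmonic outside $K$. Across each of the two circles $V$ is continuous and its normal derivative changes sign, so \eqref{neutral_intro} holds. Yet the disks need not be concentric.

We make no claim about other negative ratios. Nor do we treat real anisotropic cores for which $\sigma_c-I$ is singular or indefinite, since Lemma \ref{null_lemma} is not available for them.

\section{Attainability of the Volume Bound}\label{sec_attain}

We now regard $\Omega$ as a body on whose boundary measurements are made, and we do not assume neutrality. Let $\Omega$ be a Lipschitz domain with $\R^d\setminus\overline\Omega$ connected. Let $\sigma_c=kI$ with $k>0$ and $k\ne1$, and put $\lambda:=1/(k-1)$. If $k>1$ we prescribe affine voltages on $\partial\Omega$. If $k<1$ we prescribe fluxes $\mathbf j\cdot\nn$, where $\mathbf j$ is constant and $\nn$ is the outward normal. In either case the measurements determine a symmetric matrix $\sigma_*$ through $\int_\Omega\J=\sigma_*\int_\Omega\E$. It lies between the harmonic and arithmetic means of the conductivity. Hence $B:=\sigma_*-I$ is invertible, and $A:=B^{-1}$ satisfies $A>0$ if $k>1$ and $A<-I$ if $k<1$. In particular, $1+\tr A$ and $1+\lambda d$ both have the sign of $k-1$.

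If $k>1$, let $\cG$ consist of the gradients of functions in $H^1_0(\Omega)$, extended by zero. If $k<1$, let $\cG$ consist of the fields in $L^2(\R^d)$ whose restrictions to $\Omega$ are gradients of functions in $H^1(\Omega)$. Let $\Pi$ be the orthogonal projection onto $\cG$. The range of $\Gamma$ contains $\cG$ in the first case and is contained in $\cG$ in the second. In both cases, if $\F$ vanishes outside $\Omega$ and has integral zero, then the same is true of $\Pi\F$.

Let $\av$ be the mean of $\E$ over $\Omega$. The field $\chi_\Omega(\E-\av)$ lies in $\cG$, and $\chi_\Omega(\J-\sigma_*\av)$ is orthogonal to $\cG$. So \eqref{meanp} and \eqref{LS} hold in $\Omega$ with $\Pi$ in place of $\Gamma$. Define $G$ by \eqref{G} and put $H:=\Pi(\Delta w\,I)$. The analogue of \eqref{core_eq} is
\begin{equation}\label{core_eq2}
  \lambda G+\Pi G=A-\lambda cI+H\qquad\text{in }K .
\end{equation}
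Pairing \eqref{core_eq2} with $G$ and splitting by means of \eqref{w}, we get
\[
  \lambda\|G\|^2+\|\Pi G\|^2=\langle\Pi G,\Delta w\,I\rangle=-c\int_K\tr\Pi G .
\]
In the same way $\|H\|^2=\langle H,\Delta w\,I\rangle=-c\int_K\tr H$. We now take the trace of \eqref{core_eq2}, integrate over $K$, and multiply by $-c$. Together with \eqref{Gammaw}, this gives
\begin{equation}\label{deficit}
  |\Omega|\left[c(1+\lambda d)-1-\tr A\right]=\left(\lambda\|G\|^2+\|\Pi G\|^2\right)+\left(\|\nabla^2w\|^2-\|H\|^2\right).
\end{equation}
We have $\lambda>0$ if $k>1$ and $\lambda<-1$ if $k<1$. So the first term on the right has the sign of $k-1$ unless $G=0$. Because the ranges of $\Pi$ and $\Gamma$ are nested, the second term equals $\operatorname{sgn}(k-1)\|\nabla^2w-H\|^2$. We recover the known bound \cite{NH,Milton12}
\begin{equation}\label{volume_bound}
  f\le\frac{1+d/(k-1)}{1+\tr(\sigma_*-I)^{-1}} ,
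\end{equation}
and we see that equality holds exactly when $G=0$ and $H=\nabla^2w$.

If equality holds, then $\nabla^2w=0$ in the connected set $\R^d\setminus\overline\Omega$, so $\nabla w=0$ outside $\Omega$. By \eqref{core_eq2}, $\nabla^2w$ is constant in $D$. Thus \eqref{potential_problem} holds, and Theorem \ref{ODP_theorem} applies when $D$ is connected. Conversely, for confocal ellipsoids the neutral potentials of Section \ref{sec_class} satisfy both kinds of boundary condition. Then $\sigma_*$ is given by \eqref{sigmam}, and \eqref{exact_volume} gives equality in \eqref{volume_bound}. The conclusion is as follows.

\begin{theorem}[Attainability]\label{attain_theorem}
Let $\Omega$ be a bounded Lipschitz domain with $\R^d\setminus\overline\Omega$ connected, and let $K\subset\Omega$ be the closure of a nonempty connected open set. Let $k>0$ with $k\ne1$. Then equality holds in \eqref{volume_bound} if and only if $K$ and $\Omega$ are confocal ellipsoids.
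\end{theorem}

\section{Example}\label{sec_example}

Take $d=3$ and $b=(3/8,3/8,3/4)$. The body and the core are oblate spheroids with squared semi-axes $(8/3,8/3,4/3)$ and $(5/3,5/3,1/3)$, and $f=5/16$. The substitution $y=(1-3t/4)^{-1/2}$ in \eqref{Cb}, together with $\tr C=c-1=11/5$, gives
\[
  C_3=\int_1^2\frac{2y^2}{1+y^2}\,dy=2-2\arctan\tfrac13,\qquad C_1=C_2=\tfrac1{10}+\arctan\tfrac13 .
\]
For a core that conducts less well than the shell, say $k=1/2$, formula \eqref{sigmam} gives
\[
  \sigma_m\approx\diag(0.8327,\ 0.8327,\ 0.8017).
\]
For the lossy core $k=1+\ii$ it gives
\[
  \sigma_m\approx\diag(1.0405+0.3072\,\ii,\ 1.0405+0.3072\,\ii,\ 1.1123+0.2649\,\ii).
\]
In each case, with the exact value of $\sigma_m$, Theorem \ref{main_theorem} shows that the translates and dilates of this pair of spheroids are the only neutral inclusions for which $D$ and $\R^3\setminus K$ are connected.

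\begin{thebibliography}{99}

\bibitem{AluEngheta} A.~Al\`u and N.~Engheta. Achieving transparency with plasmonic and metamaterial coatings. \emph{Phys. Rev. E}, 72:016623, 2005.

\bibitem{DF} E.~DiBenedetto and A.~Friedman. Bubble growth in porous media. \emph{Indiana Univ. Math. J.}, 35:573--606, 1986.

\bibitem{Dive} P.~Dive. Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton. \emph{Bull. Soc. Math. France}, 59:128--140, 1931.

\bibitem{Eom} J.~Eom, S.~Fukushima, Y.-G. Ji, H.~Kang, X.~Li, and S.~Sakaguchi. Ellipsoidal characterization of neutral inclusions for imperfect bonding of high-conductivity type. arXiv:2607.19791, 2026.

\bibitem{HS} Z.~Hashin and S.~Shtrikman. A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.}, 33:3125--3131, 1962.

\bibitem{JKLS} Y.-G. Ji, H.~Kang, X.~Li, and S.~Sakaguchi. Neutral inclusions, weakly neutral inclusions, and an over-determined problem for confocal ellipsoids. In \emph{Geometric Properties for Parabolic and Elliptic PDE's}, Springer INdAM Series 47. Springer, 2021.

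\bibitem{KangLee} H.~Kang and H.~Lee. Coated inclusions of finite conductivity neutral to multiple fields in two-dimensional conductivity or anti-plane elasticity. \emph{European J. Appl. Math.}, 25:329--338, 2014.

\bibitem{KLS} H.~Kang, H.~Lee, and S.~Sakaguchi. An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 16:1193--1208, 2016.

\bibitem{KM08} H.~Kang and G.~W. Milton. Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture. \emph{Arch. Ration. Mech. Anal.}, 188:93--116, 2008.

\bibitem{KM13} H.~Kang and G.~W. Milton. Bounds on the volume fractions of two materials in a three-dimensional body from boundary measurements by the translation method. \emph{SIAM J. Appl. Math.}, 73:475--492, 2013.

\bibitem{Kerker} M.~Kerker. Invisible bodies. \emph{J. Opt. Soc. Am.}, 65:376--379, 1975.

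\bibitem{Liu} L.~P. Liu. Solutions to the Eshelby conjectures. \emph{Proc. R. Soc. A}, 464:573--594, 2008.

\bibitem{Mansfield} E.~H. Mansfield. Neutral holes in plane sheet: reinforced holes which are elastically equivalent to the uncut sheet. \emph{Quart. J. Mech. Appl. Math.}, 6:370--378, 1953.

\bibitem{Milton81} G.~W. Milton. Bounds on the complex permittivity of a two-component composite material. \emph{J. Appl. Phys.}, 52:5286--5293, 1981.

\bibitem{MiltonBook} G.~W. Milton. \emph{The Theory of Composites}. Cambridge University Press, 2002.

\bibitem{Milton12} G.~W. Milton. Universal bounds on the electrical and elastic response of two-phase bodies and their application to bounding the volume fraction from boundary measurements. \emph{J. Mech. Phys. Solids}, 60:139--155, 2012.

\bibitem{MiltonNguyen} G.~W. Milton and L.~H. Nguyen. Bounds on the volume fraction of 2-phase, 2-dimensional elastic bodies and on (stress, strain) pairs in composites. \emph{C. R. M\'ecanique}, 340:193--204, 2012.

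\bibitem{MiltonSerkov} G.~W. Milton and S.~K. Serkov. Neutral coated inclusions in conductivity and anti-plane elasticity. \emph{Proc. R. Soc. Lond. A}, 457:1973--1997, 2001.

\bibitem{NH} S.~Nemat-Nasser and M.~Hori. \emph{Micromechanics: Overall Properties of Heterogeneous Materials}. North-Holland, 1993.

\bibitem{Tartar} L.~Tartar. Estimations fines des coefficients homog\'en\'eis\'es. In \emph{Ennio De Giorgi Colloquium}, Research Notes in Mathematics 125, pages 168--187. Pitman, 1985.

\bibitem{TM} A.~E. Thaler and G.~W. Milton. Bounds on the volume of an inclusion in a body from a complex conductivity measurement. arXiv:1306.6608, 2013.

\bibitem{Weinberger} H.~F. Weinberger. Remark on the preceding paper of Serrin. \emph{Arch. Rational Mech. Anal.}, 43:319--320, 1971.

\end{thebibliography}

\end{document}
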